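\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{On the weights determined by the real motivic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the motivic zeta functions of a real weighted homogeneous polynomial with an isolated critical point. Real motivic zeta functions are known to determine the weights of a convenient non-degenerate polynomial. We show that the convenience hypothesis cannot be removed, even in three variables: $x^9+xy^2+z^3$ and $x^3+xy^3+z^3$ have the same zeta functions and different weights.

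What can be recovered depends on the denominators of the weights. When they are all even, a duality formula shows that the zeta functions determine the weights, with no convenience or non-degeneracy hypothesis. When they are all odd, we give a necessary and sufficient arithmetic condition for two lists of weights to become indistinguishable after the same further weights are appended to both.
\end{abstract}

\tableofcontents

\section{Introduction}
By a theorem of K. Saito \cite{Sai}, the weights of a complex weighted homogeneous polynomial with an isolated singularity, normalized to lie in $(0,\frac12]$, depend only on its analytic type. T. Fukui \cite[Conjecture 9.2]{Fuk} conjectured a real analog for the blow-analytic equivalence of T.-C. Kuo \cite{Kuo}. O. M. Abderrahmane \cite{Abd} proved it for non-degenerate polynomials in two variables.

In higher dimensions this question has been approached through the real motivic zeta functions. S. Koike and A. Parusi\'nski \cite{KP} defined them with the Euler characteristic, and G. Fichou \cite{Fic} with the virtual Poincar\'e polynomial. G. Fichou and T. Fukui \cite{FF} showed that the zeta function determines the weights of a non-degenerate weighted homogeneous polynomial in three variables, provided that it is \emph{convenient}, i.e. that it contains a pure power of each variable. J.-B. Campesato introduced a refined zeta function and recovered from it the exponents of a Brieskorn polynomial \cite{Cam1}, and then the weights of a convenient non-degenerate polynomial in any number of variables \cite{Cam2}.

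The weights of a convenient polynomial are inverses of integers. These results therefore leave open whether the zeta functions determine the weights of a general weighted homogeneous isolated singularity. We answer this question in the negative in every dimension $d\ge3$ (Theorem \ref{thm:three} and Corollary \ref{cor:many}), and we describe what survives.

We first prove a closed formula for the zeta functions (Theorem \ref{thm:formula}). It only requires the real critical point to be isolated. It is written in terms of the modified zeta function, which was introduced in connection with Thom--Sebastiani sums in \cite{DL,KP,Cam1}. In the convenient non-degenerate case, a formula of this shape is obtained from the Newton polyhedron in \cite{Cam2}. We use instead a weighted form of the classical stationary phase argument. For the $p$-adic zeta functions and exponential sums of weighted homogeneous polynomials, we refer to K. H. Nguyen and T. Yasuda \cite{NY}.

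Next we show that each coefficient of the modified zeta function satisfies a duality formula. The proof follows the method of J. Denef and D. Meuser \cite{DM} for the functional equation of Igusa's zeta function. It implies that the weights are determined as soon as no coefficient vanishes (Theorem \ref{thm:recover}). This always happens when the denominators of the weights are even.

Finally we treat odd denominators, for which coefficients may vanish. Theorem \ref{thm:odd} shows that, once further variables are allowed, the zeta functions retain exactly the sums $\sum_i\fl{nw_i}$ for $n$ prime to the denominators.

Our results concern the zeta functions. We do not claim that the polynomials in our examples are blow-analytically equivalent, and we do not decide Fukui's conjecture. The examples show that it cannot be proved by comparing these zeta functions alone.

\section{Geometric framework}
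A \emph{constructible set} is a finite boolean combination of real algebraic sets. A map is constructible if its graph is. Constructible sets are $\mathcal{AS}$-sets, so the following statement is a special case of the results quoted.

\begin{thm}[The virtual Poincar\'e polynomial \cite{MP03,Fic,MP11}]\label{thm:beta}
One can attach to every constructible set $X$ a polynomial $\beta(X)\in\Z[u]$ in such a way that:
\begin{enumerate}
\item $\beta(X\sqcup Y)=\beta(X)+\beta(Y)$, $\beta(X\times Y)=\beta(X)\beta(Y)$ and $\beta(\R)=u$;
\item $\beta(X)=\beta(Y)$ whenever there is a constructible bijection $X\to Y$;
\item $\beta(X)=\sum_i\dim H_i(X,\Z/2)\,u^i$ if $X$ is a compact non-singular real algebraic set;
\item the value of $\beta(X)$ at $u=-1$ is the Euler characteristic with compact support $\chi_c(X)$.
\end{enumerate}
\end{thm}

\begin{rem}
The inverse of a constructible bijection need not be rational. For instance $z\mapsto z^p$ is a constructible bijection of $\R$ for every odd $p\ge1$.
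\end{rem}

\begin{notation}
For $R\in\mathbb Q(u,T)$ we write $\overline R(u,T)=R(u^{-1},T^{-1})$. If $X$ is compact and non-singular of dimension $k$, Poincar\'e duality reads $\overline{\beta(X)}=u^{-k}\beta(X)$.

We write $f\oplus g$ for the sum of two polynomials in disjoint sets of variables.
\end{notation}

\section{The motivic local zeta functions}
\subsection{Definition}
Let $f\in\R[x_1,\ldots,x_d]$ be non-zero with $f(0)=0$. For $n\ge1$, let $\mathcal L_n\simeq\R^{nd}$ be the space of polynomial arcs $\gamma=(\gamma_1,\ldots,\gamma_d)$ with $\gamma_i(t)=\sum_{k=1}^n\gamma_{ik}t^k$. We write
$$f(\gamma(t))=\sum_{k\ge1}P_k(\gamma)t^k,\qquad W_n=\left\{\gamma\in\mathcal L_n,\ P_1(\gamma)=\cdots=P_{n-1}(\gamma)=0\right\}.$$

\begin{defn}[\cite{Fic}]
The \emph{zeta functions} of $f$ are the three series
\begin{align*}
Z_f(T)&=\sum_{n\ge1}\beta\left(W_n\cap\{P_n\neq0\}\right)u^{-nd}T^n,\\
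Z_f^\pm(T)&=\sum_{n\ge1}\beta\left(W_n\cap\{P_n=\pm1\}\right)u^{-nd}T^n.
\end{align*}
\end{defn}

\begin{thm}[{\cite[Proposition 3.2]{Fic}}]\label{thm:DL}
Let $h:M\to\R^d$ be a composition of blowings-up with non-singular centers lying over $f^{-1}(0)$, such that $f\circ h$ and the jacobian determinant of $h$ simultaneously have simple normal crossings. Let $(E_i)$ be the components of $(f\circ h)^{-1}(0)$. Let $N_i$ and $\nu_i-1$ be the orders along $E_i$ of $f\circ h$ and of the jacobian determinant. Set $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. Then
$$Z_f(T)=\sum_{I\neq\varnothing}\beta\left(E_I^\circ\cap h^{-1}(0)\right)\prod_{i\in I}\frac{u-1}{u^{\nu_i}T^{-N_i}-1}.$$
\end{thm}

\subsection{The modified coefficients}
\begin{defn}
To a constructible map $\varphi:X\to\R$ we attach the triple $e(X,\varphi)=(e^0,e^+,e^-)\in\Z[u]^3$ given by
$$e^0=u\,\beta\left(\varphi^{-1}(0)\right)-\beta(X),\qquad e^\pm=\beta\left(\varphi^{-1}(0)\right)-\beta\left(\varphi^{-1}(\pm1)\right).$$
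For a polynomial $g$ on $\R^k$ we abbreviate $e(\R^k,g)$ to $e(g)$. We denote by $e_{\mathrm{pt}}=(u-1,1,1)$ the triple of the zero function on a point.
\end{defn}

\begin{lemma}\label{lem:e}
\begin{enumerate}
\item The triple $e(X,\varphi)$ is additive over constructible partitions of $X$. It is unchanged by a constructible bijection that respects the maps to $\R$.
\item For $Y$ constructible, $e(X\times Y,\varphi\circ\mathrm{pr}_X)=\beta(Y)\,e(X,\varphi)$.
\item For $B$ constructible, $e(B\times\R,\mathrm{pr}_\R)=0$.
\item If $g$ is a polynomial and $p\ge1$ is odd, then $e(g\oplus z^p)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three points follow from Theorem \ref{thm:beta}. For the last one, $(x,z)\mapsto(x,g(x)+z^p)$ is a constructible bijection which turns $g\oplus z^p$ into a projection.
\end{proof}

\begin{defn}
The \emph{modified coefficients} of $f$ are the triples
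$$a_n(f)=(a_n^0,a_n^+,a_n^-)=u^{-nd}\,e(W_n,P_n),\qquad n\ge1.$$
\end{defn}

Up to sign, they are the images under $\beta$ of the coefficients of the modified zeta function of \cite[Definition 6.6]{Cam1}. The next proposition is the corresponding form of \cite[Corollary 6.14]{Cam1}.

\begin{prop}\label{prop:equiv}
The sequence $(a_n(f))_{n\ge1}$ and the three zeta functions of $f$ determine each other. Moreover
\begin{equation}\label{eq:A}
\sum_{n\ge1}a_n^0T^n=\frac{u-T}{1-T}\left(1-Z_f(T)\right)-u.
\end{equation}
\end{prop}
\begin{proof}
Set $v_0=1$ and $v_n=u^{-nd}\beta(W_n\cap\{P_n=0\})$. The equations of $W_n$ do not involve the coefficients $\gamma_{in}$, so $u^{-nd}\beta(W_n)=v_{n-1}$. Hence $a_n^0=uv_n-v_{n-1}$, and the coefficients of $T^n$ in $Z_f$ and $Z_f^\pm$ are $v_{n-1}-v_n$ and $v_n-a_n^\pm$. Either set of data thus gives the $v_n$ by induction, and then the other set.

With $V=\sum_{n\ge0}v_nT^n$, these relations read $Z_f=1-(1-T)V$ and $\sum_{n\ge1}a_n^0T^n=(u-T)V-u$. This gives \eqref{eq:A}.
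\end{proof}

\section{The zeta functions of a weighted homogeneous polynomial}
\begin{defn}
We call $f\in\R[x_1,\ldots,x_d]$ \emph{admissible with weights} $w_1,\ldots,w_d\in\mathbb Q\cap(0,\frac12]$ if every monomial $x^\alpha$ of $f$ satisfies $\sum_i\alpha_iw_i=1$ and if $f$ has no critical point in $\R^d\setminus\{0\}$.
\end{defn}

\begin{notation}
For $n\in\Z$ we set
$$I_n=\{i,\ nw_i\in\Z\},\qquad s_n=\sum_{i=1}^d\fl{nw_i}.$$
We denote by $f_n$ the restriction of $f$ to the coordinate subspace $\R^{I_n}$. If $I_n=\varnothing$ then $e(f_n)=e_{\mathrm{pt}}$.
\end{notation}

\begin{lemma}\label{lem:restr}
If $f$ is admissible, then $f_n$ is admissible with weights $(w_i)_{i\in I_n}$.
\end{lemma}
\begin{proof}
A monomial in the variables indexed by $I_n$ has its weighted degree in $\frac1n\Z$ (we may assume $n\neq0$, as $f_0=f$). For $j\notin I_n$, the derivative $\partial_jf$ has weighted degree $1-w_j\notin\frac1n\Z$, so it vanishes on $\R^{I_n}$. Hence a critical point of $f_n$ is a critical point of $f$.
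\end{proof}

\begin{thm}\label{thm:formula}
Let $f$ be admissible. Then, for every $n\ge1$,
$$a_n(f)=u^{-s_n}\,e(f_n).$$
\end{thm}
\begin{proof}
We partition $\mathcal L_n$ according to the weighted order
$$\omega(\gamma)=\min\left\{k/w_i,\ \gamma_{ik}\neq0\right\},\qquad\omega(0)=+\infty,$$
which takes finitely many values.

We first show that the arcs of weighted order less than $n$ do not contribute. Fix such a value $\omega<n$ and let $\omega(\gamma)=\omega$. Define $\xi(\gamma)\in\R^d$ by $\xi_i=\gamma_{i,\omega w_i}$ if $\omega w_i\in\Z$, and $\xi_i=0$ otherwise. Then $\xi\neq0$. If $g$ is weighted homogeneous of weighted degree $\delta$, we have
\begin{equation}\label{eq:initial}
g(\gamma(t))=g(\xi)\,t^{\omega\delta}+\text{terms of order}>\omega\delta,
\end{equation}
where $g(\xi)=0$ unless $\omega\delta$ is an integer.

Since $\xi$ is not a critical point of $f$, there is a least index $j$ with $\partial_jf(\xi)\neq0$. Let $S\subset\mathcal L_n$ be the constructible set of arcs with these values of $\omega$ and $j$. The number $\omega(1-w_j)$ is an integer. Therefore
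$$k=n-\omega(1-w_j)=\omega w_j+(n-\omega)$$
is an integer, and $\omega w_j<k\le n$.

For $\gamma\in S$ and $c\in\R$, let $\gamma^c$ be the arc obtained by adding $ct^k$ to $\gamma_j$. As $k>\omega w_j$, the arcs $\gamma$ and $\gamma^c$ have the same $\omega$ and the same $\xi$, so $\gamma^c\in S$. In Taylor's formula
$$f(\gamma^c(t))=\sum_{r\ge0}\frac{c^r}{r!}\,t^{rk}\,(\partial_j^rf)(\gamma(t)),$$
the term of index $r$ has order at least $rk+\omega(1-rw_j)=\omega+r(n-\omega)$ by \eqref{eq:initial}. This bound equals $n$ for $r=1$ and exceeds $n$ for $r\ge2$. Thus
$$P_m(\gamma^c)=P_m(\gamma)\quad\text{for }m<n,\qquad P_n(\gamma^c)=P_n(\gamma)+c\,\partial_jf(\xi).$$
Set $B=W_n\cap S\cap\{\gamma_{jk}=0\}$. It follows that
$$W_n\cap S\longrightarrow B\times\R,\qquad\gamma\longmapsto\left(\gamma^{-\gamma_{jk}},P_n(\gamma)\right)$$
is a constructible bijection. Hence $e(W_n\cap S,P_n)=0$ by Lemma \ref{lem:e}.

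The arcs with $\omega(\gamma)\ge n$ form the linear subspace defined by $\gamma_{ik}=0$ for $k<nw_i$. It is contained in $W_n$, and on it
$$P_n(\gamma)=f_n\left((\gamma_{i,nw_i})_{i\in I_n}\right).$$
Its other coordinates are the $\gamma_{ik}$ with $nw_i<k\le n$. There are $nd-s_n$ of them, so $e(W_n,P_n)=u^{nd-s_n}e(f_n)$.
\end{proof}

\section{A duality formula}
Theorem \ref{thm:formula} does not directly give $s_n$, because $e(f_n)$ may itself be divisible by a power of $u$. A symmetry of $e(f_n)$ will allow us to deal with this.

\begin{prop}\label{prop:dual}
Let $g$ be an admissible polynomial in $k\ge0$ variables and write $e(g)=(e^0,e^+,e^-)$. Then
$$u^{k+1}\,\overline{e^0}=-e^0\qquad\text{and}\qquad u^k\,\overline{e^\pm}=u\,e^\pm-e^0.$$
\end{prop}
\begin{proof}
For $k=0$ we have $e(g)=e_{\mathrm{pt}}$ and both equalities hold. Assume that $k\ge1$. Let $N$ be a common denominator of the weights $w_i$ of $g$, and let $s=N\sum_iw_i>0$. Set $A=\sum_{n\ge1}a_n^0(g)T^n$. We compute $u^{k+1}\overline A-A$ in two ways.

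By \cite{Hir}, we may choose $h$ as in Theorem \ref{thm:DL} so that it is an isomorphism over $\R^k\setminus\{0\}$ and so that the strict transform of $\{g=0\}$ is non-singular. Put $K=h^{-1}(0)$. The components $E_i$ not contained in $K$ are pairwise disjoint and satisfy $N_i=\nu_i=1$. We group them into one hypersurface $E_0$, which may be empty. Set
$$y_i=\frac{u-1}{u^{\nu_i}T^{-N_i}-1}-1,\qquad\rho=\frac{u-T}{1-T}.$$
Then $\overline{y_i}=u^{-1}y_i$, $\overline\rho=u^{-1}\rho$ and $\rho\,y_0=-u$. Expanding the products $\prod_{i\in I}(1+y_i)$ in Theorem \ref{thm:DL} gives
$$Z_g=\beta(K)+\beta(K\cap E_0)\,y_0+\Psi,\qquad\text{where}\quad\Psi=\sum_{J\not\subset\{0\}}\beta(E_J)\prod_{j\in J}y_j.$$
In this sum $E_J$ lies in $K$, so it is either empty or compact and non-singular of dimension $k-|J|$. Hence $\overline\Psi=u^{-k}\Psi$. By \eqref{eq:A}, $A+\rho\Psi$ is a linear combination of $1$ and $\rho$ with coefficients in $\Z[u^{\pm1}]$. Since $u^{k+1}\overline{\rho\Psi}=\rho\Psi$, the same is true of $u^{k+1}\overline A-A$. Therefore, in the expansion of $u^{k+1}\overline A-A$ at $T=0$, the coefficient of $T^n$ is the same for all $n\ge1$.

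Now define $a_n^0=u^{-s_n}e^0(g_n)$ for all $n\in\Z$, in accordance with Theorem \ref{thm:formula}. Then $a^0_{n+N}=u^{-s}a_n^0$, so
$$A=\frac{\sum_{n=1}^Na_n^0T^n}{1-u^{-s}T^N}.$$
The expansion of this rational function at $T=\infty$ is $-\sum_{n\le0}a_n^0T^n$. Thus the expansion of $\overline A$ at $T=0$ is $-\sum_{n\ge0}\overline{a^0_{-n}}\,T^n$. For $q\ge1$, the coefficient of $T^{qN}$ in $u^{k+1}\overline A-A$ is therefore
$$-u^{-qs}\left(u^{k+1}\overline{e^0}+e^0\right).$$
It does not depend on $q$, and $s>0$, so it is zero. This is the first equality.

For the second one, consider the admissible polynomial $G=g(x)\mp z^N$ in $k+1$ variables. The substitution $x_i=z^{Nw_i}x_i'$ identifies $\{G=0,\ z\neq0\}$ with $g^{-1}(\pm1)\times\R^*$. Hence
$$e^0(G)=u\,\beta(g^{-1}(0))+u(u-1)\,\beta(g^{-1}(\pm1))-u^{k+1}=u\,e^0-u(u-1)\,e^\pm.$$
The first equality for $G$ is $u^{k+2}\overline{e^0(G)}=-e^0(G)$. Using the first equality for $g$, it becomes
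$$-e^0+u^k(u-1)\,\overline{e^\pm}=-u\,e^0+u(u-1)\,e^\pm.$$
We add $e^0$ to both sides and divide by $u-1$.
\end{proof}

\begin{eg}
For $g=x^2+y^2$ we have $e(g)=(u-u^2,-u,1)$ and $k=2$. Indeed $u^2\overline{e^+}=-u=ue^+-e^0$ and $u^2\overline{e^-}=u^2=ue^--e^0$.
\end{eg}

\begin{notation}
For $p=(p^0,p^+,p^-)\in\Z[u^{\pm1}]^3$ we set
$$Dp=\left(-u\,\overline{p^0},\ u^{-1}\overline{p^+}-\overline{p^0},\ u^{-1}\overline{p^-}-\overline{p^0}\right).$$
For a list of weights $w=(w_1,\ldots,w_d)$ we set $\lambda_n(w)=\sum_{i=1}^d\left(\fl{nw_i}+\lceil nw_i\rceil\right)$.
\end{notation}

\begin{cor}\label{cor:dual}
If $f$ is admissible with weights $w=(w_1,\ldots,w_d)$, then $Da_n(f)=u^{\lambda_n(w)-d}\,a_n(f)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:restr} and Proposition \ref{prop:dual}, $De(f_n)=u^{-|I_n|}e(f_n)$. Since $D(u^jp)=u^{-j}Dp$, Theorem \ref{thm:formula} gives $Da_n(f)=u^{2s_n-|I_n|}a_n(f)$. Finally $\lambda_n(w)=2s_n+d-|I_n|$.
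\end{proof}

\section{Recovering the weights}
\begin{thm}\label{thm:recover}
Let $f$ and $f'$ be admissible polynomials in $d$ variables, with weights $w$ and $w'$, and with the same zeta functions. Then $\lambda_n(w)=\lambda_n(w')$ for every $n$ such that $a_n(f)\neq0$. If $a_n(f)\neq0$ for all $n\ge1$, then $w=w'$ up to order.
\end{thm}

\begin{cor}\label{cor:even}
Let $f$ and $f'$ be as in the theorem. Then $w=w'$ up to order in each of the following cases:
\begin{enumerate}
\item every weight of $f$, written in lowest terms, has an even denominator;
\item $f(-x)=f(x)$;
\item $f$ does not change sign.
\end{enumerate}
\end{cor}

\begin{eg}
The polynomial $x^3y+y^4z+z^6$ is not convenient. Its weights are $\frac{19}{72},\frac5{24},\frac16$, so they are determined by its zeta functions.
\end{eg}

The proof of the theorem uses a standard consequence of Dirichlet's theorem that $L(1,\psi)\neq0$ for every non-principal Dirichlet character $\psi$.

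\begin{lemma}\label{lem:Dir}
Let $H:\Z\to\mathbb C$ be odd and periodic. If $\sum_{m\ge1}H(mn)/m=0$ for every $n\ge1$, then $H=0$.
\end{lemma}
\begin{proof}
The series converge, since an odd periodic function has mean zero. Let $N$ be a period. The odd $N$-periodic functions satisfying the hypothesis form a finite-dimensional vector space, on which $(\Z/N)^*$ acts by $H\mapsto H(a\,\cdot)$. If this space is non-zero, it contains some $H\neq0$ with $H(am)=\chi(a)H(m)$ for a character $\chi$ of $(\Z/N)^*$.

Every residue modulo $N$ is a unit times a divisor of $N$. So there is a divisor $n$ of $N$ with $H(n)\neq0$, and we take the largest one. Put $\psi(m)=H(mn)/H(n)$, which has period $N/n$.

If $m$ is not prime to $N/n$, then $\gcd(mn,N)>n$, so $\psi(m)=0$. Otherwise $m$ is congruent modulo $N/n$ to a unit $a$ of $\Z/N$, and $\psi(m)=\chi(a)$. Hence $\psi$ is a Dirichlet character modulo $N/n$. It is odd, so it is not principal. Then $\sum_mH(mn)/m=H(n)L(1,\psi)\neq0$, a contradiction.
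\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recover}]
By Proposition \ref{prop:equiv}, $a_n(f)=a_n(f')$ for all $n$. The first assertion then follows from Corollary \ref{cor:dual}.

Assume now that $\lambda_n(w)=\lambda_n(w')$ for all $n\ge1$. Dividing by $2n$ and letting $n$ tend to infinity gives $\sum w_i=\sum w_i'$. Let $\saw x$ be the sawtooth function, equal to $x-\fl x-\frac12$ for $x\notin\Z$ and to $0$ for $x\in\Z$. For every real $x$,
$$\fl x+\lceil x\rceil=2x-2\saw x,\qquad\saw x=-\frac1\pi\sum_{m\ge1}\frac{\sin(2\pi mx)}m.$$
Thus $\sum_i\saw{nw_i}=\sum_i\saw{nw_i'}$ for all $n\ge1$, and Lemma \ref{lem:Dir} shows that the function
$$H(m)=\sum_{i=1}^d\sin(2\pi mw_i)-\sum_{i=1}^d\sin(2\pi mw_i')$$
is zero. The functions $m\mapsto\sin(2\pi m\theta)$ on $\Z$, for $0<\theta<\frac12$, are linearly independent. So each such $\theta$ occurs equally often in $w$ and in $w'$. The same holds for $\theta=\frac12$, because both lists have length $d$.
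\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:even}]
By Theorem \ref{thm:formula}, it suffices to show that $e(f_n)\neq0$ for all $n\ge1$. Let $c_n$ be the value of $e^+(f_n)$ at $u=-1$, that is,
$$c_n=\chi_c(f_n^{-1}(0))-\chi_c(f_n^{-1}(1)).$$
If a linear involution $\sigma$ preserves an algebraic set $X$, then $\chi_c(X)\equiv\chi_c(X^\sigma)$ modulo $2$, since $\sigma$ acts freely on $X\setminus X^\sigma$.

In the first case, let $n$ be even. The involution $x_i\mapsto(-1)^{nw_i}x_i$ of $\R^{I_n}$ preserves $f_n$, and its fixed subspace is $\R^{I_{n/2}}$. So $c_n\equiv c_{n/2}$ modulo $2$. For odd $n$ we have $I_n=\varnothing$ and $c_n=1$. Hence every $c_n$ is odd.

In the second case, the involution $x\mapsto-x$ shows that $c_n$ is odd.

In the third case, say $f\ge0$. Every zero of $f$ is a critical point, so $f_n^{-1}(0)=\{0\}$ and $e^-(f_n)=1$.
\end{proof}

\section{Different weights with the same zeta functions}
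\subsection{Three variables}
\begin{thm}\label{thm:three}
The polynomials
$$f=x^9+xy^2+z^3\qquad\text{and}\qquad f'=x^3+xy^3+z^3$$
are admissible with weights $(\frac19,\frac49,\frac13)$ and $(\frac13,\frac29,\frac13)$, and they have the same zeta functions. For both of them $a_n^0=(u-1)a_n^\pm$ and
$$\sum_{n\ge1}a_n^\pm T^n=\frac{T+T^2+u^{-2}T^4+u^{-3}T^5+u^{-5}T^7+u^{-5}T^8}{1-u^{-8}T^9}.$$
\end{thm}
\begin{proof}
The polynomials $x^9+xy^2$ and $x^3+xy^3$ are of types $D_{10}$ and $E_7$. So the origin is the only critical point of $f$ and of $f'$, even in $\mathbb C^3$.

If $3$ divides $n$, then $f_n$ and $f'_n$ are both of the form $g\oplus z^3$. By Theorem \ref{thm:formula} and Lemma \ref{lem:e}, $a_n(f)=a_n(f')=0$.

If $3$ does not divide $n$, then $I_n=\varnothing$ for both polynomials. Thus $a_n(f)=u^{-s_n}e_{\mathrm{pt}}$ and $a_n(f')=u^{-s_n'}e_{\mathrm{pt}}$, where $s_n$ and $s_n'$ are as in the table
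$$\begin{array}{c|cccccc}
n&1&2&4&5&7&8\\\hline
s_n=\fl{n/9}+\fl{4n/9}+\fl{n/3}&0&0&2&3&5&5\\
s_n'=\fl{n/3}+\fl{2n/9}+\fl{n/3}&0&0&2&3&5&5
\end{array}$$
Both sums increase by $8$ when $n$ increases by $9$. Hence $a_n(f)=a_n(f')$ for all $n$, with the stated generating series. We conclude by Proposition \ref{prop:equiv}.
\end{proof}

\begin{rem}
Both polynomials are non-degenerate with respect to their Newton polyhedra, since the exponents of their monomials are linearly independent. Their Milnor numbers are $20$ and $14$.
\end{rem}

\begin{cor}\label{cor:many}
For every $d\ge3$ there are $\fl{\frac{d+1}2}$ weighted homogeneous polynomials in $d$ variables, with isolated complex singularities, which have the same zeta functions and pairwise different weights.
\end{cor}
\begin{proof}
Let $r=\fl{\frac{d-1}2}$. For $0\le j\le r$, add to $z^3$, in separate variables, $j$ copies of $x^9+xy^2$ and $r-j$ copies of $x^3+xy^3$. If $d$ is even, add also the square of one more variable. The weight $\frac19$ occurs exactly $j$ times.

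If $3$ divides $n$, then $a_n=0$ as above. Otherwise the restriction to $\R^{I_n}$ does not depend on $j$, and neither does $s_n$, by the table.
\end{proof}

\subsection{Weights with odd denominators}
We now determine all the coincidences of this kind between weights with odd denominators, up to the addition of common weights.

\begin{thm}\label{thm:odd}
Let $w=(w_1,\ldots,w_r)$ and $w'=(w'_1,\ldots,w'_r)$ be lists of rational numbers in $(0,\frac12)$ with an odd common denominator $N$. The following conditions are equivalent.
\begin{enumerate}
\item There are a list $v$ and admissible polynomials $f$ and $f'$, with weights $(w,v)$ and $(w',v)$, which have the same zeta functions.
\item For every $n\ge1$ prime to $N$, we have $\sum_i\fl{nw_i}=\sum_i\fl{nw_i'}$.
\end{enumerate}
When they hold, $f$ and $f'$ can be chosen with isolated complex singularities.
\end{thm}

We realize a given weight by one of the classical chain polynomials.

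\begin{lemma}\label{lem:chain}
Let $\theta\in\frac1N\Z\cap(0,\frac12)$. There are admissible polynomials $C_\theta$ and $C_\theta^-$, with no complex critical point outside the origin and with weights in $\frac1N\Z$, such that the list of weights of $C_\theta$ is that of $C_\theta^-$ with $\theta$ appended. Here $C_\theta^-$ may be the zero polynomial in no variables.
\end{lemma}
\begin{proof}
Set $\theta_0=\theta$. As long as $\theta_i>0$, set $b_i=\fl{1/\theta_i}\ge2$ and $\theta_{i+1}=1-b_i\theta_i$. We have $\theta_{i+1}\in\frac1N\Z$ and $0\le\theta_{i+1}<\theta_i$, so the process stops with some $\theta_{l+1}=0$. The polynomial
$$C_\theta=y_0^{b_0}y_1+\cdots+y_{l-1}^{b_{l-1}}y_l+y_l^{b_l}$$
has weights $\theta_0,\ldots,\theta_l$.

Suppose that $y\neq0$ is a complex critical point, and let $i$ be the least index with $y_i\neq0$. The equation $\partial_iC_\theta(y)=0$ forces $i<l$ and $y_{i+1}=0$. But then $\partial_{i+1}C_\theta(y)=y_i^{b_i}\neq0$, a contradiction.

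We take $C_\theta^-=C_{\theta_1}$ if $l\ge1$, and the polynomial in no variables if $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Assume (1), and put $\delta(n)=\sum_i\fl{nw_i}-\sum_i\fl{nw_i'}$. Let $N'$ be a multiple of $N$ which is also a common denominator of $v$. If $n$ is prime to $N'$, then $I_n=\varnothing$ for both polynomials, so Theorem \ref{thm:formula} gives $\delta(n)=0$. Letting $n$ tend to infinity, we get $\sum w_i=\sum w_i'$. Hence $\delta$ has period $N$. Every unit of $\Z/N$ lifts to a unit of $\Z/N'$, and (2) follows.

Assume (2). Let $B=\sum_pz_p^p$, where $p$ runs over the prime divisors of $N$, and set
$$f=B\oplus\bigoplus_{i=1}^r\left(C_{w_i}\oplus C^-_{w_i'}\right),\qquad f'=B\oplus\bigoplus_{i=1}^r\left(C^-_{w_i}\oplus C_{w_i'}\right).$$
Both have isolated complex singularities. Up to order, their weights are $(w,v)$ and $(w',v)$, where $v$ collects the weights of $B$, of the $C^-_{w_i}$ and of the $C^-_{w_i'}$. All these weights lie in $\frac1N\Z$.

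If $n$ is prime to $N$, then $I_n=\varnothing$ for both polynomials, and $a_n(f)=a_n(f')$ by (2) and Theorem \ref{thm:formula}. Otherwise some odd prime $p$ divides both $n$ and $N$. Then $f_n$ and $f_n'$ are of the form $g\oplus z_p^p$, so $a_n(f)=a_n(f')=0$ by Lemma \ref{lem:e}. We conclude by Proposition \ref{prop:equiv}.
\end{proof}

\begin{eg}
Let $\theta\in(0,\frac16)$ be rational with an odd denominator. The lists
$$w=\left(\theta,\ \tfrac13+\theta\right)\qquad\text{and}\qquad w'=\left(3\theta,\ \tfrac13-\theta\right)$$
are different and satisfy (2). Indeed, if $n$ is prime to $N$, then $3\nmid n$ and $\frac n3-n\theta\notin\Z$. Hermite's identity $\fl y+\fl{y+\frac13}+\fl{y+\frac23}=\fl{3y}$ gives
$$\fl{n\theta}+\fl{n\theta+\tfrac n3}+\fl{n\theta-\tfrac n3}=\fl{3n\theta}-1,$$
and $\fl{n\theta-\frac n3}=-1-\fl{\frac n3-n\theta}$. The weights in Theorem \ref{thm:three} correspond to $\theta=\frac19$ and $v=(\frac13)$.

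Conditions like (2) also appear in the work of N. Koblitz and A. Ogus \cite{KO} on algebraic products of values of the Gamma function. There, this example corresponds to the triplication and reflection formulas.
\end{eg}

\begin{rem}
The polynomials constructed in this section also have the same refined zeta function in the sense of \cite{Cam1}. Its coefficients lie in a Grothendieck ring $\mathcal M$ of $\R^*$-sets over $\R^*$. The coefficient of $T^n$ in the associated modified zeta function is $-\mathbb L^{-nd}E(W_n,P_n)$, where
$$E(X,\varphi)=[\varphi^{-1}(0)]\cdot\mathbf 1-[\varphi:X\setminus\varphi^{-1}(0)\to\R^*].$$
The partitions and bijections used for Theorem \ref{thm:formula} and Lemma \ref{lem:e}(4) are equivariant for the action $\gamma(t)\mapsto\gamma(\lambda t)$. So we only need two facts: a linear factor $\R^m$ multiplies $E$ by $\mathbb L^m$, and $E(B\times\R,\mathrm{pr}_\R)=0$ for an invariant constructible subset $B$ of a representation $\R^m$.

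Both follow from the defining relation of $\mathcal M$ which identifies all the $\mathcal{AS}$ liftings to $Y\times\R^m$ of an action on $Y$ \cite[Definition 3.4]{Cam1}. For the second fact, take $Y=\R^*$ and compare the lifting which is trivial on $\R^m$ with the one which acts on $B$ and fixes its complement.
\end{rem}

\end{document}
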